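# Efficient Statistics from Truncated Samples, by Replacing and Refitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Daskalakis, Gouleakis, Tzamos and Zampetakis that a $d$-variate normal can be learned efficiently from samples truncated to an arbitrary set $S$ of non-trivial mass, given a membership oracle for $S$. The algorithm is a sampled form of Expectation-Maximization. It draws points from its current estimate, replaces those that land in $S$ by real samples, and recomputes the mean and covariance. We show that the Kullback–Leibler divergence to the truth decreases geometrically. The algorithm uses $O(d^2/\varepsilon^2)$ samples and queries, with no logarithmic factors. One extra rule makes the dependence on the mass of $S$ polynomial.

## 1 Introduction

A sample is *truncated* when the observations outside some set $S$ are lost, together with any record of how many there were. The problem of recovering a normal distribution from such a sample was studied by Galton, Pearson and Fisher. Its first efficient solution in high dimensions is due to Daskalakis, Gouleakis, Tzamos and Zampetakis [DGTZ18], who allow any measurable $S$ of non-trivial mass, presented by a membership oracle.

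Their algorithm is projected stochastic gradient descent (SGD) on the truncated likelihood. Its analysis needs a lower bound on the Hessian, a starting point near the truth, a convex body of safe parameters, a projection onto that body, a variance bound for the gradients, a convergence theorem for SGD, and an amplification step. In this paper we obtain their theorem by following a single quantity along a simpler iteration.

**Theorem 1.** *Let $\alpha\in(0,1/2]$ and $\varepsilon\in(0,1)$. Suppose that a measurable set $S\subseteq\mathbb R^d$ has mass at least $\alpha$ under an unknown normal $\mathcal N(\mu^*,\Sigma^*)$. There is an algorithm that, given $\alpha$, $\varepsilon$, a membership oracle for $S$, and samples from this normal truncated to $S$, returns $\hat\mu,\hat\Sigma$ such that, with probability at least $99\%$,*

$$\|\Sigma^{*-1/2}(\mu^*-\hat\mu)\|_2\le\varepsilon\qquad\text{and}\qquad\|I-\Sigma^{*-1/2}\hat\Sigma\,\Sigma^{*-1/2}\|_F\le\varepsilon,\tag{1}$$

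*and $\mathcal N(\hat\mu,\hat\Sigma)$ is within $\varepsilon$ of $\mathcal N(\mu^*,\Sigma^*)$ in total variation. It uses at most $C_\alpha d^2/\varepsilon^2$ samples and queries and $O(C_\alpha d^4/\varepsilon^2)$ time, where $C_\alpha$ depends only on $\alpha$.*

For constant $\alpha$ the number of samples is optimal, since $\Omega(d^2/\varepsilon^2)$ samples are known to be necessary when $S=\mathbb R^d$ [ABH+18, DMR20]. As in [DGTZ18], our bound on $C_\alpha$ is exponential in $\mathrm{poly}(1/\alpha)$. Karatapanis, Kontonis and Tzamos [KKT25] showed that a polynomial dependence is achievable. In our approach it takes only a few more lines.

**Theorem 2.** *Theorem 1 holds with $C_\alpha=\mathrm{poly}(1/\alpha)$.*

**Overview of the Techniques.** Theorem 1 is proved in Section 3, and Theorem 2 in Section 4. Write $P$ for the true normal and $Q$ for the current estimate. The quantity that we follow is $\mathrm{KL}(Q\|P)$, and each round acts on it twice.

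*Replacing* the points that land in $S$ by real samples corrects the shape of $Q$ inside $S$ and changes nothing else. This removes exactly the part of the divergence that is due to the shape inside $S$. That part is a constant fraction of the whole, because the log-ratio of two normal densities is a quadratic polynomial, which cannot concentrate near one value (Lemma 3).

*Refitting* a normal to the resulting mean and covariance can only lower the divergence, up to a sampling error that Markov's inequality controls (Lemma 4).

The truncated distribution itself has divergence at most $\log(1/\alpha)$ from $P$, so we start from it. A bound on the divergence already keeps the estimate well conditioned and keeps mass on $S$. Hence there is no need to project.

**Related work.** Lee, Wibisono and Zampetakis [LWZ23] simplified the argument of [DGTZ18] and extended it to exponential families. Lee, Mehrotra and Zampetakis [LMZ24] supplied the preprocessing needed to apply that version to arbitrary normals. These proofs, and that of [KKT25], analyze stochastic gradient methods for the truncated likelihood. Recent moment methods [LSSW26, VW26] need no oracle, but apply only to structured sets. The use of polynomial anti-concentration to handle an arbitrary $S$ is an idea of [DGTZ18], which we keep. They invoke the Carbery–Wright inequality [CW01], while we prove the quadratic case directly by the classical method of characteristic functions.

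The iteration itself is old. With infinitely many samples it is the Expectation-Maximization (EM) algorithm for truncated data [DLR77], and Melchior and Goulding [MG18] implement it by simulating the missing points from the current model. The study of EM through KL divergence goes back to Csiszár and Tusnády [CT84]. See [KKS21] for rates in exponential families, and [KSB+26] for a related descent inequality with missing coordinates. Combining a population contraction with fresh samples in every round is standard [BWY17]. Nagarajan and Panageas [NP20] study population EM for truncated mixtures of two normals with known covariance. Our contribution is the dimension-free contraction of Lemma 3 and the resulting proofs of Theorems 1 and 2.

## 2 Preliminaries

**Notation.** We write $a\lesssim b$, or $b\gtrsim a$, when $a\le\alpha^{-C}b$ for an absolute constant $C$. Since $\alpha\le1/2$, this also absorbs absolute constant factors. It never hides a dependence on $d$, $\varepsilon$ or $S$. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the Frobenius norm of a matrix, and $\|(u,U)\|^2=\|u\|^2+\|U\|^2$.

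**Truncated Distributions.** For a distribution $Q$, we write $Q_S$ for $Q$ conditioned on $S$. Throughout, $P=\mathcal N(\mu^*,\Sigma^*)$, and a *real sample* is an independent draw from $P_S$. As (1) presupposes, $\Sigma^*$ is nonsingular.

**Model of Computation.** The oracle reports whether a given point lies in $S$. An oracle call, an arithmetic operation and a draw from $\mathcal N(0,1)$ each take unit time.

**Kullback–Leibler Divergence.** For distributions with densities $q$ and $r$, let $\mathrm{KL}(Q\|R)=\int q\log(q/r)\ge0$. Splitting this integral over $S$ and $S^c$ gives

$$\mathrm{KL}(Q\|R)=\mathrm{kl}(Q(S),R(S))+Q(S)\,\mathrm{KL}(Q_S\|R_S)+Q(S^c)\,\mathrm{KL}(Q_{S^c}\|R_{S^c}),\tag{2}$$

where terms of weight zero are omitted, and

$$\mathrm{kl}(u,v)=u\log\tfrac uv+(1-u)\log\tfrac{1-u}{1-v}\ \ge\ u\log\tfrac1v-\log2.$$

We also use Pinsker's inequality $d_{\rm TV}\le\sqrt{\mathrm{KL}/2}$ and the usual formula for the divergence between two normals.

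### 2.1 A Useful Anti-concentration Result

**Lemma 1 (Anti-concentration of Quadratics).** *Let $x$ be a normal vector, and let $g$ be a polynomial of degree at most two with $\sigma^2=\mathrm{Var}\,g(x)>0$. Then $\mathbb P(|g(x)|\le\delta\sigma)\le3\sqrt\delta$ for every $\delta>0$.*

*Proof.* Scale so that $\sigma=1$. After an affine change of variables, $g=c+\sum_j(a_jz_j^2+b_jz_j)$, where the $z_j$ are independent standard normals and $\sum_j(2a_j^2+b_j^2)=1$. For real $t$, put $w_j=1+4a_j^2t^2$. The Gaussian integral

$$\mathbb E\,e^{it(az^2+bz)}=(1-2iat)^{-1/2}\exp\Big(-\frac{b^2t^2}{2(1-2iat)}\Big)$$

and the inequality $e^u\ge1+u$ give

$$|\mathbb E\,e^{itg}|^{-4}=\prod_jw_j\,e^{2b_j^2t^2/w_j}\ \ge\ \prod_j\big(1+2t^2(2a_j^2+b_j^2)\big)\ \ge\ 2t^2.$$

Let $\tau$ be an independent standard normal. Then

$$\mathbb P(|g|\le\delta)\le\sqrt e\;\mathbb E\,e^{-g^2/(2\delta^2)}=\sqrt e\;\mathbb E_\tau\mathbb E_z\,e^{i\tau g/\delta}\le\sqrt e\;2^{-1/4}\sqrt\delta\;\mathbb E|\tau|^{-1/2}.$$

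The claim follows because $\mathbb E|\tau|^{-1/2}=2^{-1/4}\Gamma(1/4)/\sqrt\pi<2$. ∎

## 3 Replacing and Refitting for Learning Truncated Normals

Our algorithm alternates two operations.

* **Replace.** Draw a point from a normal $Q$ and, if it lies in $S$, replace it by a real sample. This costs one query and at most one sample. The resulting point has law
$$Q^+=Q(S)\,P_S+Q(S^c)\,Q_{S^c}.$$
* **Fit.** Given $x_1,\dots,x_n$, return the normal with mean $\hat\mu=\frac1n\sum_ix_i$ and covariance $\hat\Sigma=\frac1n\sum_i(x_i-\hat\mu)(x_i-\hat\mu)^T$.

Both operations commute with invertible affine maps, so **in the analysis we assume that $P=\mathcal N(0,I)$**. We set

$$D(R)=\mathrm{KL}(R\|P),\qquad B=2\log(1/\alpha),\qquad K=e^{2B+1},$$

and note that $1<B<K\lesssim1$. The proof has four steps.

1. Section 3.1 compares $D$ with the error in the parameters.
2. Section 3.2 shows that replacing shrinks $D$ by a constant factor.
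3. Section 3.3 shows that fitting nearly preserves this gain.
4. Section 3.4 iterates the two bounds.

### 3.1 Divergence and Distance in Parameters

Describe $\mathcal N(\mu,\Sigma)$ by the pair $\theta=(\mu,\Sigma-I)$, so that $\|\theta\|\le\varepsilon$ implies (1). If $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\Sigma$, then

$$F(\theta):=D(\mathcal N(\mu,\Sigma))=\tfrac12\|\mu\|^2+\tfrac12\sum_j(\lambda_j-1-\log\lambda_j).$$

Since $-\log\det$ is convex, $F$ is convex on $\{\Sigma\succ0\}$. Its gradient is $\big(\mu,\tfrac12\Sigma^{-1}(\Sigma-I)\big)$.

**Lemma 2 (Divergence vs Parameters).** *Suppose that $F(\theta)\le B$. Then*

1. *$K^{-1}I\preceq\Sigma\preceq KI$ and $\|\theta\|^2\lesssim F(\theta)\lesssim\|\theta\|^2$;*
2. *if $\|\theta'-\theta\|\le s\le\frac1{2K}$, then $F(\theta')\le F(\theta)+Ks(\|\theta\|+s)$.*

*Proof.* Every eigenvalue satisfies $|\log\lambda|-1\le\lambda-1-\log\lambda\le2B$, so it lies in $[1/K,K]$. On this interval, Taylor's theorem places $\lambda-1-\log\lambda$ between $\frac1{2K^2}(\lambda-1)^2$ and $\frac{K^2}2(\lambda-1)^2$. This proves part 1.

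In part 2 we have $\Sigma'\succeq\frac1{2K}I$, and hence $\|\nabla F(\theta')\|\le K\|\theta'\|\le K(\|\theta\|+s)$. By convexity, $F(\theta')-F(\theta)\le\langle\nabla F(\theta'),\theta'-\theta\rangle$, which gives the claim. ∎

### 3.2 Replacing Contracts the Divergence

**Lemma 3 (Contraction).** *Let $Q=\mathcal N(\mu,\Sigma)$ satisfy $D(Q)\le B$, and let $\beta=Q(S)$. Then*

1. *$D(Q)-D(Q^+)\gtrsim\beta^5D(Q)$;*
2. *$\log(1/\beta)\lesssim1$.*

*Proof of 1.* If $Q=P$ then both sides vanish, so assume $Q\ne P$. Let $p,q$ be the densities of $P,Q$. We have $\beta>0$ because $S$ has positive volume, so we can define the quadratic polynomial

$$g=\log\frac qp-\log\frac\beta{P(S)}.$$

The density of $Q^+$ is $q$ outside $S$ and $\beta p/P(S)$ inside $S$. Therefore

$$D(Q)-D(Q^+)=\int_Sq\log\frac qp-\beta\log\frac\beta{P(S)}=\int_Sq\,g=\int_Sq\,(g+e^{-g}-1),\tag{3}$$

where the last step uses $\int_Sq\,e^{-g}=\beta=\int_Sq$. For every real $u$ we have $u+e^{-u}-1\ge\frac13\min\{u^2,1\}$. This follows from Taylor's theorem for $u\le1$ and from monotonicity for $u>1$.

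Write a draw from $Q$ as $x=\mu+\Sigma^{1/2}z$, with $z$ standard normal. Up to additive constants, $g(x)$ equals $\frac12(\|x\|^2-\|z\|^2)$, and thus equals $\mu^T\Sigma^{1/2}z+\frac12z^T(\Sigma-I)z$. By Lemma 2, its variance satisfies

$$\sigma^2=\mu^T\Sigma\mu+\tfrac12\|\Sigma-I\|^2\gtrsim\|\theta\|^2\gtrsim D(Q).$$

Lemma 1 with $\delta=(\beta/6)^2$ shows that $Q(S\cap\{|g|>\delta\sigma\})\ge\beta/2$. Restricting the last integral in (3) to this set gives

$$D(Q)-D(Q^+)\ \ge\ \frac\beta6\min\{\delta^2\sigma^2,1\}\ \ge\ \Big(\frac\beta6\Big)^5\min\{\sigma^2,1\}\ \gtrsim\ \beta^5D(Q),$$

where we also used $D(Q)\le B\lesssim1$.

*Proof of 2.* By (2),

$$\alpha\log\tfrac1\beta-\log2\ \le\ \mathrm{KL}(P\|Q)=\tfrac12\mu^T\Sigma^{-1}\mu+\tfrac12\sum_j(\lambda_j^{-1}-1+\log\lambda_j).$$

Since $\log\lambda\le\lambda-1$, the $j$-th summand is at most $(\lambda_j-1)^2/\lambda_j$. By Lemma 2, the right side is therefore at most $K\|\theta\|^2\lesssim1$. ∎

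### 3.3 Fitting with Empirical Mean and Empirical Covariance

**Lemma 4 (Fitting).** *Let $0<\kappa<1$ and $0<b\le B$. Let $R$ be a distribution with $D(R)\le(1-\kappa)b$ and $\mathbb E_R\|x\|^4\lesssim d^2$. If $\hat Q$ is fitted to $n$ independent draws from $R$, then*

$$\mathbb P\big(D(\hat Q)>b\big)\lesssim\frac{d^2}{n\kappa^2b}.$$

*Proof.* As $D(R)$ is finite, $R$ has a density, so its covariance is nonsingular. Let $G=\mathcal N(\mu,\Sigma)$ have the same mean and covariance as $R$, and let $\theta$ be its parameter. The log-ratio of the densities of $G$ and $P$ is quadratic, so it has the same expectation under $R$ as under $G$. Thus $D(R)-D(G)=\mathrm{KL}(R\|G)\ge0$. It follows that $F(\theta)\le(1-\kappa)b$, and Lemma 2 gives $\|\theta\|\lesssim\sqrt b\lesssim1$.

The parameter of $\hat Q$ is $\hat\theta=\theta+(u,\,U-uu^T)$, where

$$u=\frac1n\sum_i(x_i-\mu),\qquad U=\frac1n\sum_i\big((x_i-\mu)(x_i-\mu)^T-\Sigma\big).$$

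These are averages of independent centered terms, so

$$\mathbb E\|(u,U)\|^2\le\frac1n\,\mathbb E_R\big[\|x-\mu\|^2+\|x-\mu\|^4\big]\lesssim\frac{d^2}n.$$

Let $s=\alpha^C\kappa\sqrt b$, with the absolute constant $C$ large enough that $s\le\frac1{2K}$ and $Ks(\|\theta\|+s)\le\kappa b$. By Markov's inequality, $\|(u,U)\|\le s/2$ except with probability $\lesssim d^2/(n\kappa^2b)$. When this holds, $\|\hat\theta-\theta\|\le s/2+s^2/4\le s$, and part 2 of Lemma 2 gives $F(\hat\theta)\le(1-\kappa)b+\kappa b=b$. ∎

### 3.4 Analysis of the Iteration – Proof of Theorem 1

Below, $C_1,C_2,C_3$ are sufficiently large absolute constants. By the two parts of Lemma 3, the number $\kappa=\exp(-\alpha^{-C_1})\le1/4$ satisfies

$$D(Q^+)\le(1-2\kappa)D(Q)\qquad\text{for every normal }Q\text{ with }D(Q)\le B.\tag{4}$$

Put $b_t=(1-\kappa)^tB$, and let $T$ be the first index with $b_T\le\alpha^{C_2}\varepsilon^2$. Then $T\ge1$ and $b_T\gtrsim\varepsilon^2$. The batch sizes grow geometrically:

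$$n_t=\Big\lceil\frac{A\,d^2}{\sqrt{b_tb_T}}\Big\rceil,\qquad\text{where }A=\alpha^{-C_3}\kappa^{-3}>B.$$

> **Algorithm 1. Replace and Refit.**
>
> 1. Fit $Q_1$ to $n_1$ real samples.
> 2. For $t=2,\dots,T$: draw $n_t$ points from $Q_{t-1}$, replace each one that lies in $S$ by a fresh real sample, and fit $Q_t$ to the resulting $n_t$ points.
> 3. Return the mean and covariance of $Q_T$.

**Accuracy.** Conditionally on the earlier rounds, the points fitted in round $t$ are independent with a common law $R_t$, where $R_1=P_S$ and $R_t=Q_{t-1}^+$ for $t\ge2$. Say that round $t$ *succeeds* if $D(Q_t)\le b_t$. Suppose that all rounds before $t$ have succeeded. We check the two hypotheses of Lemma 4.

First,

$$D(R_t)\le(1-2\kappa)b_{t-1}\le(1-\kappa)b_t.$$

For $t\ge2$ this follows from (4). For $t=1$ it holds because $D(P_S)=\log(1/P(S))\le B/2$.

Second, as measures, $R_1\le P/\alpha$, and $R_t\le Q_{t-1}+P/\alpha$ for $t\ge2$. By Lemma 2, $Q_{t-1}$ has mean of norm $\lesssim1$ and covariance at most $KI$. Since $\mathbb E_P\|x\|^4\le3d^2$, we get $\mathbb E_{R_t}\|x\|^4\lesssim d^2$.

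By Lemma 4, round $t$ is the first to fail with probability

$$\lesssim\frac{d^2}{n_t\kappa^2b_t}\le\frac1{A\kappa^2}\sqrt{\frac{b_T}{b_t}}.$$

Moreover,

$$\sum_{t=1}^T\sqrt{b_T/b_t}\ \le\ \sum_{j\ge0}(1-\kappa)^{j/2}\ \le\ \frac2\kappa.\tag{5}$$

So the probability that some round fails is $\lesssim1/(A\kappa^3)=\alpha^{C_3}$, and it is at most $1\%$ when $C_3$ is large. If no round fails, then $D(Q_T)\le\alpha^{C_2}\varepsilon^2$. For large $C_2$, Lemma 2 turns this into (1), and Pinsker's inequality gives $d_{\rm TV}(Q_T,P)\le\varepsilon$.

**Cost.** Since $A>B$, we have $n_t>d^2$. In particular, every fitted covariance is almost surely nonsingular, because it comes from at least $d+1$ independent points whose law has a density. By (5), the numbers of real samples and of queries are each at most

$$\sum_{t=1}^Tn_t\ \le\ \frac{2Ad^2}{b_T}\sum_{t=1}^T\sqrt{b_T/b_t}\ \lesssim\ \frac{d^2}{\kappa^4\varepsilon^2}.\tag{6}$$

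Round $t$ needs one Cholesky factorization and $O(d^2)$ operations per point, which is $O(n_td^2)$ time in all. As $\kappa$ depends only on $\alpha$, this proves Theorem 1. ∎

## 4 Polynomial Dependence on the Mass of the Truncation Set

The only loss in Section 3 that is not polynomial in $1/\alpha$ comes from part 2 of Lemma 3, which allows $Q(S)$ to be exponentially small. But an estimate that gives $S$ much less mass than $\alpha$ is visibly wrong, and we can improve it by moving mass into $S$. In a *boosted* replacement, a point inside $S$ is replaced as before, and a point outside $S$ is also replaced, independently with probability $\alpha/2$.

**Lemma 5 (Boosted Replacement).** *Let $Q$ be a normal with $\beta=Q(S)\le\alpha/2$, and let $R$ be the law of a draw from $Q$ after boosted replacement. Then $D(Q)-D(R)\ge\alpha^2/8$.*

*Proof.* We have $R=wP_S+(1-w)Q_{S^c}$ with $w=\beta+(1-\beta)\alpha/2$, so that

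$$\beta+\alpha/4\le w\le\alpha\le P(S).$$

Also $P(S)<1$, because $\beta<1$. The function $h(u)=\mathrm{kl}(u,P(S))$ satisfies $h'(w)\le0$ and $h''(u)=\frac1{u(1-u)}\ge4$. Applying (2) to both $D(Q)$ and $D(R)$ gives

$$D(Q)-D(R)\ \ge\ h(\beta)-h(w)+(w-\beta)\,\mathrm{KL}(Q_{S^c}\|P_{S^c})\ \ge\ 2(w-\beta)^2\ \ge\ \alpha^2/8.\qquad∎$$

*Proof of Theorem 2.* Begin each round $t\ge2$ of Algorithm 1 by querying $n_t$ additional draws from $Q_{t-1}$. If the fraction of them in $S$ is below $3\alpha/8$, use boosted replacement in that round. By Chebyshev's inequality, this fraction is within $\alpha/8$ of $\beta=Q_{t-1}(S)$ except with probability at most $16/(\alpha^2n_t)$.

Suppose that it is, and that $D(Q_{t-1})\le B$. In a boosted round we have $\beta\le\alpha/2$, and we apply Lemma 5. In an ordinary round we have $\beta\ge\alpha/4$, and we apply part 1 of Lemma 3. In both cases

$$D(Q_{t-1})-D(R_t)\gtrsim D(Q_{t-1}),$$

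and $R_t\le Q_{t-1}+P/\alpha$ still holds. We may therefore run the argument of Section 3.4 with $\kappa=\alpha^{C_1}$. The additional failure probability in round $t$ is $\lesssim d^2/(n_t\kappa^2b_t)$, which is the bound already used there. The number of queries at most doubles, and (6) becomes $\mathrm{poly}(1/\alpha)\,d^2/\varepsilon^2$. ∎

## References

[ABH+18] H. Ashtiani, S. Ben-David, N. Harvey, C. Liaw, A. Mehrabian, Y. Plan. Nearly tight sample complexity bounds for learning mixtures of Gaussians via sample compression schemes. *NeurIPS*, 2018.

[BWY17] S. Balakrishnan, M. J. Wainwright, B. Yu. Statistical guarantees for the EM algorithm: From population to sample-based analysis. *Annals of Statistics*, 2017.

[CT84] I. Csiszár, G. Tusnády. Information geometry and alternating minimization procedures. *Statistics & Decisions*, Supplement 1, 1984.

[CW01] A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Mathematical Research Letters*, 2001.

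[DGTZ18] C. Daskalakis, T. Gouleakis, C. Tzamos, M. Zampetakis. Efficient statistics, in high dimensions, from truncated samples. *FOCS*, 2018. arXiv:1809.03986.

[DLR77] A. P. Dempster, N. M. Laird, D. B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. *Journal of the Royal Statistical Society, Series B*, 1977.

[DMR20] L. Devroye, A. Mehrabian, T. Reddad. The minimax learning rates of normal and Ising undirected graphical models. *Electronic Journal of Statistics*, 2020.

[KKS21] F. Kunstner, R. Kumar, M. Schmidt. Homeomorphic-invariance of EM: Non-asymptotic convergence in KL divergence for exponential families via mirror descent. *AISTATS*, 2021.

[KKT25] K. Karatapanis, V. Kontonis, C. Tzamos. Oracle efficient truncated statistics. *ICLR*, 2025.

[KSB+26] S. Kholkin, K. Sokolov, D. Baranchuk, E. Burnaev, A. Korotin. Impute-EM: Native mixed-state diffusion models for heterogeneous data imputation. arXiv:2609.15284, 2026.

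[LMZ24] J. H. Lee, A. Mehrotra, M. Zampetakis. Efficient statistics with unknown truncation, polynomial time algorithms, beyond Gaussians. *FOCS*, 2024.

[LSSW26] H. Liu, D. N. Sridharan, D. Steurer, M. Wiedmer. Fast algorithms for learning a Gaussian under halfspace truncation with optimal sample complexity. arXiv:2606.27298, 2026.

[LWZ23] J. H. Lee, A. Wibisono, M. Zampetakis. Learning exponential families from truncated samples. *NeurIPS*, 2023.

[MG18] P. Melchior, A. D. Goulding. Filling the gaps: Gaussian mixture models from noisy, truncated or incomplete samples. *Astronomy and Computing*, 2018. arXiv:1611.05806.

[NP20] S. G. Nagarajan, I. Panageas. On the analysis of EM for truncated mixtures of two Gaussians. *ALT*, 2020.

[VW26] A. Vári-Kakas, M. Wiedmer. A general approach to polynomial-time truncated learning via low-degree moments. arXiv:2612.08812, 2026.
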